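\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\bq}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cp}{\mathcal P}
\newcommand{\cu}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\con}{\chi_{\rm con}}
\newcommand{\dis}{\chi_{\rm dis}}
\newcommand{\sums}{\mathop{{\sum}^{*}}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\bf Random field criticality in the spherical $p$-spin model}\\[1mm]
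{\Large\bf coupled to a reference configuration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the spherical $p$-spin glass attracted by a quenched equilibrium configuration of the same sample. Franz and Parisi, and Biroli, Cammarota, Tarjus and Tarzia, predicted that the critical point of such a system lies in the universality class of the random field Ising model. We prove the mean field form of this prediction for every $p\ge3$. In the critical window the potential of one sample converges to a quartic polynomial with a Gaussian linear term, whose variance we compute. The overlap has sample to sample fluctuations of order $N^{-1/6}$ and thermal fluctuations of order $N^{-1/3}$, and the disconnected susceptibility grows like the square of the connected one.
\end{abstract}

\section{Introduction}

The equilibrium theory of spherical spin glasses is well developed at the exponential scale. The free energy is given by the Crisanti-Sommers formula (see \cite{CS}, \cite{T06}, \cite{Ch}). The Franz-Parisi potential \cite{FP95}, which is the free energy cost of a prescribed overlap with an equilibrium configuration, has also been computed rigorously (see \cite{EMS}, \cite{DS}, and \cite{AES} for Ising spins).

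Much less has been proved about the phase transition encoded by this potential. Franz and Parisi \cite{FP97} found that an attraction towards an equilibrium configuration produces a line of first order transitions, which ends at a critical point. This point serves as a test of the thermodynamic theory of glasses. Replica field theory led Franz and Parisi \cite{FP13}, and Biroli, Cammarota, Tarjus and Tarzia \cite{BCTT}, to predict that it belongs to the universality class of the random field Ising model, with a field generated by the reference configuration. The prediction is supported by simulations (see \cite{JG}, \cite{GBT}), and related fluctuations of the $p$-spin model have been computed with replicas in \cite{FR} and \cite{FBCHZ}. To our knowledge it has not been proved, even in a mean field model. We prove it here for the spherical $p$-spin glass.

Let $H$ be the centered Gaussian process on the unit sphere $S^{N-1}$ with
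$$
\be\, H(\si)H(\si')=N\xi(\si\cdot\si'),\qquad \xi(t)=t^p,\quad p\ge3 .
$$
Given $H$, draw a configuration $\si^0$ with density proportional to $e^{\beta_0H}$. We are interested in the overlap $R=\si\cdot\si^0$ under the Gibbs measure
$$
G_N(d\si)\ \propto\ \exp\big(\beta H(\si)+N\ep R\big)\,d\si .
$$
Let $m_N$ and $v_N$ be the mean and the variance of $R$ under $G_N$. They depend on $(H,\si^0)$, and the connected and disconnected susceptibilities are
$$
\con=N\,\be\, v_N,\qquad \dis=N\,\var(m_N).
$$
At the temperatures we consider, the Franz-Parisi potential is
\begin{equation}\label{defV}
V(r)=-\beta\beta_0\xi(r)+\frac12\Big[\beta^2\xi(q)-\log(1-q)-\frac{q-r^2}{1-q}\Big],
\end{equation}
where $q=q(r)\in[0,1)$ is the solution to
\begin{equation}\label{defq}
r^2=q-\beta^2\xi'(q)(1-q)^2 .
\end{equation}

Take $\beta_0=\beta$. We will first show that, for every $p\ge3$, $V$ loses its convexity on $[0,1)$ at a single point $r_c$, for a value $\beta=\beta_c$, and that $B=V''''(r_c)/6$ is positive. Our main result (Theorem \ref{tmain} and Corollary \ref{cmain}) then gives, for $\beta=\beta_c$ and $\ep=V'(r_c)$,
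$$
N^{1/6}(R-r_c)\ \longrightarrow\ (X/B)^{1/3}\qquad\mbox{in law}.
$$
Here $X$ is a centered Gaussian variable with variance $\Delta(r_c)$, where
\begin{equation}\label{defD}
\Delta(r)=\beta^2\xi'(q)+\frac{r^2\,\big(a(1-a)+2u^2\big)}{(1-q)^2(1-a+2u)^2},
\end{equation}
\begin{equation}\label{defau}
a=\beta^2\xi''(q)(1-q)^2,\qquad u=\beta^2\xi'(q)(1-q)=\frac{q-r^2}{1-q}.
\end{equation}
These fluctuations come entirely from $(H,\si^0)$. For a fixed sample, $R$ is asymptotically Gaussian on the smaller scale $N^{-1/3}$, with a random variance. The susceptibilities $\con$ and $\dis$ are of order $N^{1/3}$ and $N^{2/3}$, and
\begin{equation}\label{ratio}
\lim_{N\to\infty}\frac{\dis}{\con^2}=\frac{\sqrt\pi\,\Gamma(5/6)}{2\,\Gamma(7/6)^2}\;\Delta(r_c).
\end{equation}
We will in fact treat the whole critical window, of width $N^{-1/3}$ in $\beta$ and $N^{-1/2}$ in $\ep$. There the rescaled potential of one sample converges to
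$$
\cu(s)=\frac B4s^4-\frac\tau2s^2-(y+X)s ,
$$
where $\tau$ and $y$ are coordinates in the window.

Notice that this is the critical behavior of the Curie-Weiss model in a random field \cite{AP}. The pure Curie-Weiss model fluctuates instead on the scale $N^{-1/4}$ \cite{EN}. In \cite{AP} the problem reduces to sums of independent variables, whereas here the potential at each $r$ is the free energy of a spin glass. A central limit theorem for that free energy, of the kind proved in \cite{CDP}, leaves an error $o(N^{1/2})$, which may exceed the total variation $N^{1/3}$ across the window. We therefore control two derivatives in $r$ of the free energy of one sample (Theorem \ref{tfield}).

The scheme by which we do so (cavity equations, an induction on the moments, then Gaussian moments with an explicit error) is that of Talagrand \cite[Chapter 1]{Tbk}, carried out for the Ising $p$-spin model in a field by Bardina, M\'arquez-Carreras, Rovira and Tindel \cite{BMRT}; see \cite{Pa} for a cavity method on the sphere. We include the derivative of the Hamiltonian among the unknowns, and we use parity to gain one order in the error. Since the critical point is not in a perturbative regime, the induction also needs an a priori estimate. We obtain it by realizing each slice of the sphere as the dominant slice of an auxiliary inference problem. Planting goes back to \cite{AC}, and was applied to this potential in \cite{EMS}. Our assumption (H1) below, and the use of the replica symmetric bound to locate the overlap with a planted vector, are taken from \cite{HMP}.

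The limit theorem holds for mixed models and for $\beta_0\ne\beta$, under explicit conditions on $V$. We verify those conditions for the pure models with $\beta_0=\beta$. We make no claim on finite dimensional systems.

Section 2 reduces the problem to a planted model. Section 3 contains the cavity equations on a slice, and Section 4 the resulting estimates on the overlap. The derivatives of the free energy are studied in Section 5. In Section 6 we locate the critical point, and in Section 7 we prove the limit theorems. An elementary inequality is left to the Appendix.

Integrals on spheres are taken with respect to the uniform probability measure. The letter $K$ stands for positive constants independent of $N$, not always the same. An event is called {\it overwhelming} if its probability is at least $1-Ke^{-N/K}$.

\section{The planted model}

In this section we compute the free energy at a fixed overlap to leading order, and we replace the law of $(H,\si^0)$ by a Gaussian one.

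\subsection{Notations and definitions}

A {\it mixture} is a polynomial $\theta(t)=\sum_k\gamma_k^2t^k$. The Hamiltonian with mixture $\theta$ is $\sqrt N\sum_k\gamma_k\langle J_k,\si^{\otimes k}\rangle$, where the tensors $J_k$ have independent standard Gaussian entries. Its covariance is $N\theta(\si\cdot\si')$. We will use three known facts. The first two are standard consequences of Gaussian concentration, Gaussian interpolation and the bound $K\sqrt N$ on the injective norm of $J_k$.

\begin{itemize}
\item[(a)] Let $A$ be a set of positive measure of configurations, or of pairs of configurations. For each $\delta>0$, the quantity $N^{-1}\log\int_A\exp\sum_lH(\si^l)$ is within $\delta$ of its mean with overwhelming probability. This mean is a Lipschitz function of the coefficients of $\theta$, uniformly in $N$ and $A$.
\item[(b)] With overwhelming probability, $H$ is $KN$-Lipschitz on the unit ball.
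\item[(c)] (See \cite[Theorem 1]{Ch} and \cite[Theorem 4.1]{T06}.) The quantity $N^{-1}\be\log\int e^H$ converges to
$$
\cp(\theta)=\inf_m\ \frac12\Big[\int_0^1m(t)\theta'(t)\,dt+\int_0^{t_m}\frac{dt}{\int_t^1m}+\log(1-t_m)\Big],
$$
where $m$ runs over the distribution functions on $[0,1]$ such that $m(t_m)=1$ for some $t_m<1$.
\end{itemize}
By (a), the limit in (c) is unchanged if $\theta$ is replaced by a sequence of mixtures of the same degree converging to $\theta$. We will use this without further mention when the temperatures depend on $N$.

Except in Section 6, $\xi$ is any mixture with $\xi(1)=1$ and no term of degree less than 3. The parameters $\beta,\beta_0>0$ are assumed to satisfy
\begin{itemize}
\item[{\bf (H1)}] $\beta^2\xi''(t)(1-t)^2<1$ for all $t\in[0,1]$,
\item[{\bf (H2)}] $\beta_0^2\xi(t)+t+\log(1-t)<0$ for all $t\in(0,1)$.
\end{itemize}
Integrating (H1) gives
\begin{equation}\label{H1int}
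\beta^2\xi'(t)<\frac t{1-t},\qquad 0<t<1,
\end{equation}
and a second integration shows that (H1) implies (H2) when $\beta_0\le\beta$. The right hand side of (\ref{defq}) has derivative $1-a+2u>0$ in $q$. Hence $q(r)$ is well defined, and it is smooth in $(\beta,r)$.

\subsection{The free energy of a slice}

Fix a unit vector $e$, and write $\si=te+\sqrt{1-t^2}\,x$ with $x$ in the unit sphere $S^{N-2}$ of $e^\perp$. As a function of $x$, a Hamiltonian with mixture $\theta$ has mixture
$$
\theta_t(w)=\theta\big(t^2+(1-t^2)w\big).
$$
The density of $\si\cdot e$ is proportional to $(1-t^2)^{(N-3)/2}$. Apply (a) and (c) on a finite grid of values of $t$, and use (b) between the points of the grid. For any continuous $f$, any interval $A\subset[-1,1]$ of positive length and any $\delta>0$, we obtain with overwhelming probability
\begin{equation}\label{slice}
\Big|\frac1N\log\int_{\si\cdot e\in A}e^{H(\si)+Nf(\si\cdot e)}d\si-\sup_{t\in A}\Big(f(t)+\frac12\log(1-t^2)+\cp(\theta_t)\Big)\Big|\le\delta .
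\end{equation}

\begin{lemma}\label{lrs}
For any mixture $\zeta$ and any $w\in[0,1)$,
$$
\cp(\zeta)\le\frac12\Big[\zeta(1)-\zeta(w)+\log(1-w)+\frac w{1-w}\Big].
$$
Equality holds if $\zeta'(w)=w/(1-w)^2$ and $\zeta''(t)(1-t)^2<1$ on $[0,1]$.
\end{lemma}

\pf The bound is the value of the functional in (c) at $m=1_{[w,1]}$. This functional is convex. Its derivative at $m$ towards another distribution function $\tilde m$ is $\frac12\int(\tilde m-m)D$, where
$$
D(t)=\zeta'(t)-\int_0^t\frac{ds}{(1-\max(s,w))^2}.
$$
Under the additional assumptions $D(w)=0$, and $D$ is decreasing because $\zeta''$ is nondecreasing. Thus $(\tilde m-m)D\ge0$, and $m$ is a minimizer.
\fin

We record two consequences. First, for $|r|<1$ set
$$
\zeta(w)=\beta^2\xi\big(r^2+(1-r^2)w\big),\qquad x_*=\frac{q-r^2}{1-r^2}=\frac u{1+u}.
$$
Assumption (H1) gives $\zeta''(t)(1-t)^2<1$, and by (\ref{defq}) and (\ref{defau}),
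\begin{equation}\label{zstar}
\zeta'(x_*)=\frac{x_*}{(1-x_*)^2}=u(1+u),\qquad \zeta''(x_*)(1-x_*)^2=a .
\end{equation}
So the equality case applies, and $\vp(r):=\cp(\zeta)$ satisfies
\begin{equation}\label{Vphi}
\beta\beta_0\xi(r)+\frac12\log(1-r^2)+\vp(r)=\frac{\beta^2}2-V(r).
\end{equation}
Since the bracket in (\ref{defV}) is stationary in $q$,
\begin{equation}\label{Vprime}
V'(r)=\frac r{1-q}-\beta\beta_0\xi'(r),\qquad \vp'(r)=-\frac{ru}{1-r^2}.
\end{equation}
Second, for a mixture $\theta$ set $\psi_\theta(t)=\theta(t)+t+\log(1-t)$. The choice $w=|t|/(1+|t|)$ gives
\begin{equation}\label{spike}
\theta(t)+\frac12\log(1-t^2)+\cp(\theta_t)\le\theta(t)-\theta(|t|)+\frac12\big(\theta(1)+\psi_\theta(|t|)\big).
\end{equation}

\subsection{Change of measure}

Let $\bp$ be the law of $(H,\si^0)$. Let $\bq$ be the law under which $\si^0$ is uniform and
$$
H(\si)=\tilde H(\si)+N\beta_0\,\xi(\si\cdot\si^0),
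$$
where $\tilde H$ has mixture $\xi$ and is independent of $\si^0$. We need a quantitative comparison, because rare samples contribute to $\con$.

\begin{proposition}\label{pplant}
For any bounded function $Z\ge0$ of $(H,\si^0)$ and any $\delta\in(0,1)$,
$$
|\be_\bq Z-\be_\bp Z|\le\delta\,\be_\bp Z+\frac{K}{\delta N}\|Z\|_\infty .
$$
In particular, the total variation distance between $\bp$ and $\bq$ tends to $0$.
\end{proposition}

\pf By the Cameron-Martin formula,
$$
\frac{d\bq}{d\bp}=L:=\int e^{\beta_0H(\si)-N\beta_0^2/2}d\si .
$$
Fix $\rho\in(0,1)$ with $\beta_0^2\rho<1/4$, and let $L_1$ be the part of this integral where $|R|<\rho$. Use (\ref{slice}) and (\ref{spike}) with $f=\theta=\beta_0^2\xi$. By (H2), the event $\Omega=\{L-L_1\le e^{-N/K}\}$ is overwhelming under $\bq$.

Next, $e^z\le1+z+z^2e^{|z|}$, we have $|\xi(R)|\le|R|^3$, and the cubic term of $\xi$ integrates to zero. Therefore
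$$
\be_\bq L_1=\int_{|R|<\rho}e^{N\beta_0^2\xi(R)}d\si\le1+K\int\big(NR^4+N^2R^6e^{NR^2/4}\big)d\si\le1+\frac KN .
$$
It follows that
$$
\be_\bp\big[(L-1)^2;\Omega\big]=\be_\bq[L;\Omega]-2\bq(\Omega)+\bp(\Omega)\le\frac KN-\bp(\Omega^c).
$$
Hence
$$
\be_\bp\big[|L-1|;|L-1|>\delta\big]\le\frac1\delta\be_\bp\big[(L-1)^2;\Omega\big]+\bp(\Omega^c)+\bq(\Omega^c)\le\frac K{\delta N}.
$$
Since $\be_\bq Z-\be_\bp Z=\be_\bp[(L-1)Z]$, the claim follows.
\fin

From now on we work under $\bq$, and by rotation invariance we fix $\si^0=e$. Set
$$
H_r(x)=\beta\tilde H\big(re+\sqrt{1-r^2}\,x\big),\qquad F_N(r)=\log\int e^{H_r(x)}dx .
$$
By (\ref{Vphi}), the density of $R$ under $G_N$ is
\begin{equation}\label{dens}
\pi_N(r)\ \propto\ (1-r^2)^{-3/2}\exp\Big(-N\big(V(r)-\ep r\big)+F_N(r)-N\vp(r)\Big).
\end{equation}

\section{The cavity equations}

On the sphere, the removal of one spin can be replaced by an infinitesimal rotation, and the resulting equations are exact. We derive them here and then solve their linear part. In Sections 3 to 5 we take $r\in(0,1)$, and all the estimates are locally uniform in $(\beta,r)$.

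\subsection{Two identities}

Let $\langle\cdot\rangle$ be the average over independent replicas $x^1,x^2,\dots$ with density $e^{H_r-F_N(r)}$. Write $\nu(f)=\be\langle f\rangle$ and $x_{ij}=x^i\cdot x^j$. The process $H_r$ has mixture $\zeta$. Differentiating the covariance of $H_r$ and $H_{r'}$, we get
$$
\be\,\partial_rH_r(x)\,H_r(x')=N\eta(x\cdot x'),\qquad \be\,\partial_rH_r(x)\,\partial_rH_r(x')=N\kappa(x\cdot x'),
$$
where, with $t=r^2+(1-r^2)w$,
$$
\eta(w)=\beta^2\xi'(t)\,r(1-w),\qquad \kappa(w)=\beta^2\xi''(t)\,r^2(1-w)^2+\beta^2\xi'(t)\Big(1+\frac{r^2w}{1-r^2}\Big).
$$
Observe that $\eta(1)=0$, and that $\eta(x_*)=-\vp'(r)$ by (\ref{Vprime}). Our unknowns are
$$
U_{ij}=\sqrt N\,(x_{ij}-x_*)\quad(i\ne j),\qquad W_i=\frac{\partial_rH_r(x^i)-N\vp'(r)}{\sqrt N}.
$$
We write $\partial_l=\partial/\partial W_l$. When $k$ replicas are in use, we set
$$
\sums_lc_l=\sum_{l\le k}c_l-k\,c_{k+1},
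$$
and the subscript $l\ne i$ means that the term $c_i$ is left out. Thus $\sum^*_l1=0$ and $\sum^*_{l\ne i}1=-1$.

\begin{proposition}\label{pcav}
Let $f$ be a polynomial in the variables $U$ and $W$ of the first $k$ replicas. For $i\le k$,
\begin{equation}\label{cavW}
\nu(W_if)=\sqrt N\,\nu\Big(f\sums_{l\ne i}\big(\eta(x_{il})-\eta(x_*)\big)\Big)+\sum_{l\le k}\nu\big(\kappa(x_{il})\,\partial_lf\big).
\end{equation}
For distinct $i,j\le k$, and with $d_l=x_{jl}-x_{ij}x_{il}$,
\begin{align}
&\sqrt N\,\nu\Big(f\Big[x_{ij}-\sums_{l\ne i}\zeta'(x_{il})d_l\Big]\Big)\nonumber\\
&\qquad=\sum_{l\le k,\,l\ne i}\nu\Big(d_l\Big[\frac{\partial f}{\partial U_{il}}+\eta'(x_{il})\,\partial_lf\Big]\Big)+\nu\Big(\partial_if\sums_{l\ne i}\eta'(x_{il})d_l\Big)\nonumber\\
&\qquad\quad+\frac1{\sqrt N}\,\nu\Big(2x_{ij}f+\sum_{l\le k,\,l\ne i}\kappa'(x_{il})d_l\,\partial_i\partial_lf\Big).\label{cavU}
\end{align}
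\end{proposition}

\pf Let $Z=Z(x^1,\dots,x^k)$ be linear in the Gaussian disorder. Gaussian integration by parts gives
\begin{equation}\label{gibp}
\nu(Zf)=\nu\Big(f\sums_l\cov\big(Z,H_r(x^l)\big)\Big)+\sum_{l\le k}\nu\big(\cov(Z,W_l)\,\partial_lf\big),
\end{equation}
the covariances being computed for fixed configurations. The choice $Z=N^{-1/2}\partial_rH_r(x^i)$ yields (\ref{cavW}).

Now let $D$ be the derivative in the variable $x^i$ along the tangent field $x^j-x_{ij}x^i$. This field has divergence $-(N-2)x_{ij}$ on $S^{N-2}$, and its scalar product with $x^l$ is $d_l$. In particular $d_i=0$. Integrating by parts on the sphere,
$$
(N-2)\langle x_{ij}f\rangle=\Big\langle\sqrt N\sum_{l\le k,\,l\ne i}d_l\frac{\partial f}{\partial U_{il}}+\partial_if\;DW_i+f\;DH_r(x^i)\Big\rangle .
$$
Take expectations and apply (\ref{gibp}) to the last two terms. The covariances of $DH_r(x^i)$ with $H_r(x^l)$ and with $W_l$ are $N\zeta'(x_{il})d_l$ and $\sqrt N\eta'(x_{il})d_l$. Those of $DW_i$ are $\sqrt N\eta'(x_{il})d_l$ and $\kappa'(x_{il})d_l$. Dividing by $\sqrt N$, we obtain (\ref{cavU}).
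\fin

\subsection{The linear part}

If all the overlaps equal $x_*$, then $\sum^*_{l\ne i}d_l=(1-x_*^2)-2(x_*-x_*^2)=(1-x_*)^2$. By (\ref{zstar}), the bracket on the left of (\ref{cavU}) then vanishes. Expanding around this point and using (\ref{zstar}) again, we find
\begin{equation}\label{lin}
\sqrt N\Big[x_{ij}-\sums_{l\ne i}\zeta'(x_{il})d_l\Big]=L_{ij}+O\Big(N^{-1/2}\sum_{l<l'\le k+1}U_{ll'}^2\Big),
\end{equation}
where
$$
L_{ij}=\ell\,U_{ij}-c_1\sums_{l\ne i}U_{il}-c_2\sums_{l\ne j}U_{jl},
$$
$$
\ell=(1-a)(1+u),\qquad c_1=u(a-u),\qquad c_2=u(1+u).
$$
By (H1), both $\ell$ and $\ell':=\ell+c_1+c_2=1-a+2u$ are positive.

\begin{lemma}\label{linv}
Let $f$ be as in Proposition \ref{pcav}. For all $i\neq j$ set
$$
\lambda_{ij}=\nu(fL_{ij}),\qquad s_i=\sums_{l\ne i}\nu(fU_{il}),\qquad \bar s=\sums_is_i .
$$
Then
\begin{equation}\label{inv}
\sums_{j\ne i}\lambda_{ij}=\ell's_i-c_2\bar s,\qquad \sums_i\sums_{j\ne i}\lambda_{ij}=\ell'\bar s .
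\end{equation}
Consequently each $\nu(fU_{ij})$ is a finite linear combination of the $\lambda_{i'j'}$. The coefficients are continuous in $(\beta,r)$ and, for given $k$, depend neither on $f$ nor on $N$.
\end{lemma}

\pf The replicas which do not appear in $f$ are exchangeable. Hence all the sequences above are eventually constant, and their starred sums do not depend on the number of replicas in use, once it is large enough. We have $\lambda_{ij}=\ell\,\nu(fU_{ij})-c_1s_i-c_2s_j$. The starred sum over $j\ne i$ gives $\ell s_i+c_1s_i-c_2(\bar s-s_i)$, which is the first relation. The second follows from $\sum^*_i1=0$. We can then solve successively for $\bar s$, $s_i$ and $\nu(fU_{ij})$.
\fin

\section{Behavior of the overlap on a slice}

We first show that $x_{12}$ concentrates at $x_*$. This allows us to absorb the error in (\ref{lin}), and then to compute all the joint moments of $U$ and $W$.

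\subsection{Self averaging}

\begin{proposition}\label{pself}
For every $\delta>0$ we have $\nu\big(|x_{12}-x_*|\ge\delta\big)\le Ke^{-N/K}$.
\end{proposition}

\pf {\bf Step 1:} We construct a mixture $\theta$ whose dominant slice has mixture $\zeta$. By (\ref{H1int}) and (\ref{defau}) we have $0<u<q$. The inequality $u<q$ reads $q^2<r^2$, so $u<r$. Hence $\omega=(1-r^2)/(1-u^2)<1$, and
$$
\theta(t)=\beta^2\xi(1-\omega+\omega t)
$$
is a mixture with $\theta'(0)>0$. It satisfies $\theta_u=\zeta$, and (H1) gives $\theta''(t)(1-t)^2<1$ on $[0,1]$. Thus $\psi_\theta$ is strictly concave. Since $u^2+(1-u^2)x_*=u$, relation (\ref{zstar}) gives
$$
\theta'(u)=\frac{\zeta'(x_*)}{1-u^2}=\frac u{1-u},
$$
so that $u$ is the only maximizer of $\psi_\theta$. Moreover $\theta(t)<\theta(|t|)$ for $t<0$, and (\ref{spike}) is an equality at $t=u$ by Lemma \ref{lrs}. Therefore the left hand side of (\ref{spike}) has its only maximum at $t=u$, with value
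$$
\theta(u)+\frac12\log(1-u^2)+\vp(r).
$$

\noindent{\bf Step 2:} Let $\hat H$ have mixture $\theta$, and let $\mu$ be the probability measure with density proportional to $\exp(\hat H(\si)+N\theta(\si\cdot e))$. Put $\delta'=(1-u^2)\delta/2$. By Step 1 and (\ref{slice}), there is $c>0$ such that
$$
\be\,\mu\big(|\si\cdot e-u|\ge\delta'\big)\le Ke^{-2cN}.
$$
If $e$ is chosen uniformly, then $\mu$ is the conditional law of $e$ given the tensors $J_k+\sqrt N\gamma_ke^{\otimes k}$. So, for two samples $\si^1,\si^2$ of $\mu$, the pairs $(\si^1,e)$ and $(\si^1,\si^2)$ have the same law. By Markov's inequality, with overwhelming probability,
\begin{equation}\label{pair}
\mu^{\otimes2}\big(|\si^1\cdot\si^2-u|\ge\delta'\big)\le e^{-cN}.
\end{equation}

\noindent{\bf Step 3:} Write $\si^i=t_ie+\sqrt{1-t_i^2}\,x^i$. If $\rho$ is small, $|t_i-u|\le\rho$ and $|x_{12}-x_*|\ge\delta$, then $|\si^1\cdot\si^2-u|\ge\delta'$. Restrict (\ref{pair}) to these pairs, move $t_1,t_2$ to $u$ by means of (b), and bound the normalization of $\mu$ by (\ref{slice}). The restriction of $\hat H$ to the slice $t=u$ has the law of $H_r$. Hence, with overwhelming probability,
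$$
\frac1N\log\iint_{|x_{12}-x_*|\ge\delta}e^{H_r(x^1)+H_r(x^2)}dx^1dx^2\le2\vp(r)-c+K\rho .
$$
Choose $K\rho<c/2$. By (a), the mean of the left hand side is at most $2\vp(r)-c/3$ for large $N$. It remains at most $2\vp(r)-c/4$ when $(\beta,r)$ varies in a small neighborhood and the domain of integration is kept fixed. Another use of (a) and (c), and the continuity of $x_*$, give the claim with $2\delta$ in place of $\delta$.
\fin

\subsection{Gaussian moments}

The aim of this subsection is the following result. The error $O(1/N)$ for even degrees is what will allow us to control $F_N''$.

\begin{theorem}\label{tmom}
Fix $k$, and let $Y=(Y_\alpha)$ be the list of the variables $U_{ij}$ and $W_i$ with $i,j\le k$. There is a centered Gaussian vector $\hat Y$, with covariance continuous in $(\beta,r)$, such that for every monomial $f$,
$$
\nu(f(Y))=\be f(\hat Y)+\begin{cases}O(N^{-1/2})&\mbox{if $f$ has odd degree,}\\ O(N^{-1})&\mbox{if $f$ has even degree.}\end{cases}
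$$
\end{theorem}

We first check that the moments are bounded.

\begin{lemma}\label{lmom}
For every $m\ge1$ we have $\nu(U_{12}^{2m})+\nu(W_1^{2m})\le K(m)$.
\end{lemma}

\pf Take $f=U_{12}^{2m-1}$. Lemma \ref{linv}, relations (\ref{cavU}) and (\ref{lin}), H\"older's inequality and the symmetry between replicas give
$$
\nu(U_{12}^{2m})\le K\nu(U_{12}^{2m-2})+K\nu\big(|x_{12}-x_*|\,U_{12}^{2m}\big).
$$
Choose $\delta$ with $K\delta\le1/2$. Since $|U_{12}|\le2\sqrt N$, Proposition \ref{pself} bounds the last term by $\frac12\nu(U_{12}^{2m})+o(1)$. The first bound follows by induction on $m$. Next, (\ref{cavW}) with $f=W_1^{2m-1}$ gives
$$
\nu(W_1^{2m})\le K\nu\big(|W_1|^{2m-1}|U_{12}|\big)+K\nu(W_1^{2m-2}),
$$
and H\"older's inequality gives the second bound.
\fin

\noindent{\bf Proof of Theorem \ref{tmom}:} Let $f$ be a monomial of degree $d$. In (\ref{cavW}) and (\ref{cavU}), all the coefficients are polynomials in the overlaps $x_{ll'}=x_*+N^{-1/2}U_{ll'}$. Expand them in powers of $N^{-1/2}$, and bound the terms of order $N^{-1}$ and smaller by Lemma \ref{lmom}. Solve for $\nu(fU_{ij})$ by Lemma \ref{linv}, and insert the result in (\ref{cavW}). We obtain
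\begin{equation}\label{wick}
\nu(Y_\alpha f)=\sum_\gamma M_{\alpha\gamma}\,\nu\Big(\frac{\partial f}{\partial Y_\gamma}\Big)+\frac{\nu(P)}{\sqrt N}+O\Big(\frac1N\Big).
\end{equation}
The matrix $M$ is continuous in $(\beta,r)$ and depends neither on $f$ nor on $N$. The polynomial $P$ does not depend on $N$, and may involve further replicas. It is a combination of terms of four kinds: $f$ times a quadratic form in $U$, a first derivative of $f$ times a linear form in $U$, $f$ itself, and a second derivative of $f$. So all its monomials have the parity of $d$.

Use (\ref{wick}) first for $d=0,2,4,\dots$ Since $\nu(P)$ is bounded, an induction shows that all the moments of odd degree are $O(N^{-1/2})$. For odd $d$ we then have $\nu(P)=O(N^{-1/2})$, and the total error in (\ref{wick}) is $O(1/N)$. The case $d=1$ shows that $M_{\alpha\gamma}=\lim\nu(Y_\alpha Y_\gamma)$, so $M$ is a covariance matrix. Without its error terms, (\ref{wick}) is the recursion for the moments of a Gaussian vector with covariance $M$. An induction over odd $d$ ends the proof.
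\fin

\section{Study of the free energy}

In view of (\ref{dens}), the random force acting on the overlap is
$$
X_N(r)=\frac{F_N'(r)-N\vp'(r)}{\sqrt N}=\langle W_1\rangle .
$$
We now show that it is asymptotically Gaussian, and nearly constant on short intervals. It therefore acts as a random field.

\begin{theorem}\label{tfield}
Under {\rm (H1)}, locally uniformly in $\beta$ and $r\in(0,1)$, the moments of $X_N(r)$ converge to those of a centered Gaussian variable with the variance $\Delta(r)$ given by (\ref{defD}), and
\begin{equation}\label{second}
\be\,X_N'(r)^2\le K .
\end{equation}
\end{theorem}

We begin with the computation of the variance.

\begin{lemma}\label{lvar}
We have $\nu(W_1W_2)=\Delta(r)+O(1/N)$.
\end{lemma}

\pf By Theorem \ref{tmom} it suffices to identify the limit, so we omit the terms which tend to zero. Take $f=W_2$ and write $\eta'=\eta'(x_*)$. Relation (\ref{cavU}) gives
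$$
\lambda_{2j}=\eta'(1-x_*)^2,\qquad\lambda_{i2}=\eta'(1-x_*^2),\qquad\lambda_{ij}=\eta'(x_*-x_*^2)\qquad(i,j\ne2).
$$
So $\sum^*_{j\ne i}\lambda_{ij}$ equals $-\eta'(1-x_*)^2$ if $i=2$, and $\eta'(1-x_*)^2$ otherwise. From (\ref{inv}),
$$
\bar s=-\frac{2\eta'(1-x_*)^2}{\ell'},\qquad s_1=\eta'(1-x_*)^2\,\frac{\ell'-2c_2}{\ell'^2}.
$$
By (\ref{cavW}), $\nu(W_1W_2)=\kappa(x_*)+\eta's_1$. Now $\ell'-2c_2=1-a-2u^2$, and
$$
\kappa(x_*)=\beta^2\xi'(q)+\frac{r^2(a+u^2)}{(1-r^2)^2},\qquad (1-x_*)\,\eta'=\frac{r(a-u)}{1-r^2}.
$$
Formula (\ref{defD}) follows from $1+u=(1-r^2)/(1-q)$ and the identity
$$
(a+u^2)(1-a+2u)^2+(a-u)^2(1-a-2u^2)=(1+u)^2\big(a(1-a)+2u^2\big).
$$
\fin

\noindent{\bf Proof of Theorem \ref{tfield}:} We have $\be X_N(r)^m=\nu(W_1\cdots W_m)$. By Theorem \ref{tmom}, Lemma \ref{lvar} and Wick's formula, this converges to the $m$-th moment of the announced Gaussian law.

To prove (\ref{second}), write
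$$
F_N''(r)=\langle\partial_r^2H_r\rangle+\frac N2\big\langle(W_1-W_2)^2\big\rangle .
$$
Let $N\eta_2(x\cdot x')$ be the covariance of $\partial_r^2H_r(x)$ and $H_r(x')$. Set
$$
W'=N^{-1/2}\big(\partial_r^2H_r(x^1)-N(\eta_2(1)-\eta_2(x_*))\big).
$$
The integration by parts which gave (\ref{cavW}) gives $\nu(W'^2)\le K\nu(|W'||U_{12}|)+K$. Hence $\nu(W'^2)\le K$.

Next, let $v=\lim\frac12\nu((W_1-W_2)^2)$ and $f_{ij}=\frac12(W_i-W_j)^2-v$. In the Gaussian limit, $W_1-W_2$ and $W_3-W_4$ are uncorrelated by symmetry, hence independent. Thus $f_{12}f_{34}$ has Gaussian mean zero. All its monomials have even degree, so Theorem \ref{tmom} yields
$$
\be\langle f_{12}\rangle^2=\nu(f_{12}f_{34})\le\frac KN .
$$
We have shown that $\be(F_N''(r)-Nc(r))^2\le KN$, where $c=\eta_2(1)-\eta_2(x_*)+v$ is continuous. On the other hand $N^{-1}\be F_N'(r)\to\vp'(r)$. Integrating in $r$, we see that $c=\vp''$, which proves (\ref{second}).
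\fin

\section{The critical point}

This section is deterministic.

\begin{definition}\label{dcrit}
We say that $(\beta,\beta_0,r_c)$ is a {\rm critical point} if {\rm (H1)} and {\rm (H2)} hold, $r_c\in(0,1)$ is the only minimizer of $r\mapsto V(r)-V'(r_c)\,r$ on $(-1,1)$, and
$$
V''(r_c)=V'''(r_c)=0,\qquad B:=\tfrac16V''''(r_c)>0 .
$$
\end{definition}

\begin{theorem}\label{tcrit}
Let $\xi(t)=t^p$ with $p\ge3$, and let $V_\beta$ be the potential for $\beta_0=\beta$. There exist $\beta_c$, with $\beta_c^2<\frac{4(p-1)}{3p}$, and $r_c$ such that:
\begin{enumerate}
\item $V_\beta''>0$ on $[0,1)$ for all $\beta<\beta_c$.
\item $(\beta_c,\beta_c,r_c)$ is a critical point, and $r_c$ is the only zero of $V''_{\beta_c}$ in $[0,1)$.
\item $A:=-\partial_\beta V_\beta''(r_c)\big|_{\beta=\beta_c}$ is positive.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=3$ one finds numerically $\beta_c^2\approx0.839$ and $V'(r_c)\approx0.113$. In the normalization $\xi(t)=t^3/2$, these are the temperature $0.772$ and the coupling $0.087$ reported in {\rm\cite{GBT}}. These values are not used below.
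\end{remark}

Before the proof we change variables. Put $n=p-1$ and $b=p\beta^2/n$, and assume $0<b\le4/3$. For $q\in(0,1)$ let $z=n(1-q)/q$. Then (\ref{defau}) and (\ref{defq}) become
\begin{equation}\label{az}
a=bz^2(1+z/n)^{-(n+1)},\qquad u=a/z,\qquad r^2=q(1-a/n).
\end{equation}
As a function of $z$, $a$ increases up to $z_0=2n/(n-1)$ and then decreases to $0$. Its maximum is
$$
4b\,\frac{n^2}{n^2-1}\Big(\frac{n-1}{n+1}\Big)^n\le\frac{64}9e^{-2}<1 .
$$
So (H1) and (H2) hold, and $r\mapsto z$ is a diffeomorphism from $(0,1)$ onto $(0,\infty)$. Set
$$
g=\sqrt{ab}\,(1-a/n)^{(n-1)/2},
$$
so that $\beta^2\xi''(r)=ng/(1-q)$. Differentiating (\ref{Vprime}) with $dq/dr=2r/(1-a+2u)$, we get
\begin{equation}\label{Vsec}
V_\beta''(r)=\frac{2n(1-ag)-(1-a)(ng-1)z}{(1-q)\big((1-a)z+2a\big)} .
\end{equation}
For $0<a<1$ the quantity $(1-a/n)^{n-1}$ decreases with $n$, since the derivative of its logarithm is $\log(1-\frac an)+\frac an\frac{n-1}{n-a}<0$. Hence $g^2\le ba(1-a/2)$, and in particular
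\begin{equation}\label{ell}
(1-a)^2+\tfrac32g^2\le1 .
\end{equation}
Thus $ag<1$, and $V_\beta''>0$ wherever $g\le1/n$. Where $g>1/n$, relation (\ref{Vsec}) shows that $-V_\beta''$ is the product of a smooth positive function and
$$
h=\log z+\Lambda,\qquad\Lambda=\log\frac{(1-a)(g-1/n)}{2(1-ag)} .
$$

\begin{lemma}\label{lconc}
Fix $b\le4/3$. The set $\{a\in(0,1):g>1/n\}$ is an interval, and on it $\Lambda$ is a concave function of $\log a$, with negative second derivative.
\end{lemma}

\pf Let $D=a\,d/da$. We have $D\log g=\frac{n(1-a)}{2(n-a)}$, which lies in $(0,\frac12)$ and decreases with $a$. So $\log g$ is increasing and concave in $\log a$. The map $w\mapsto\log(e^w-1/n)$ is increasing and concave, hence $\log(g-1/n)$ is concave in $\log a$.

For the remaining terms, let $\gamma=D\log(ag)\in(1,\frac32)$. Since $D\gamma\le0$,
$$
D^2\log\frac{1-a}{1-ag}\le-\frac a{(1-a)^2}+\frac{\gamma^2ag}{(1-ag)^2}.
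$$
This is negative if $\frac32\sqrt g\,(1-a)<1-ag$, that is, if $(1-a)(\frac32\sqrt g-g)+g<1$. But $\frac32\sqrt g-g\le\frac9{16}$, and by (\ref{ell}) and the Cauchy-Schwarz inequality,
$$
\frac9{16}(1-a)+g\le\Big(\frac{81}{256}+\frac23\Big)^{1/2}<1 .
$$
\fin

\noindent{\bf Proof of Theorem \ref{tcrit}:} We have $V_\beta''(0)=1$. Moreover $g\le1/n$ for all $z$ if $b$ is small, and for all $b\le4/3$ if $z$ lies outside a suitable compact subset of $(0,\infty)$. By Lemma \ref{lapp} (see the Appendix), $V_\beta''$ takes a negative value when $b=4/3$. Hence there is a smallest $b_c\in(0,4/3)$ at which $V_\beta''$ has a zero in $[0,1)$. This defines $\beta_c$ and proves the first claim. At $b=b_c$ we have $V_\beta''\ge0$, and its zeros are the global maximizers of $h$.

Such a maximizer satisfies $z>z_0$. Indeed, to each $z<z_0$ corresponds a point $z'>z_0$ with the same $a$, and therefore with a larger $h$. At $z_0$ we have $dh/d\log z=1$. Now by (\ref{az}), $\log a$ is a concave function of $\log z$, with negative derivative for $z>z_0$. Its inverse on this branch is also concave. By Lemma \ref{lconc}, on this branch $h$ is a function of $\log a$ with negative second derivative, defined on an interval. So the maximizer is unique and nondegenerate. At the corresponding point $r_c$ we get $V''=V'''=0<V''''$.

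Since $V$ is strictly convex on $[0,1)$ and $V'(0)=0$, we have $V'(r_c)>0$, and $r_c$ is the only minimizer of $V(r)-V'(r_c)r$ on $[0,1)$. Negative values of $r$ are excluded because $V(-r)\ge V(r)$ for $r>0$. This proves the second claim.

Finally, increase $b$ while keeping $a$ fixed, on the branch $z>z_0$. Both $z$ and $g$ have positive derivatives, and so does $h$. Since $V''=V'''=0$ at the critical point, this gives $A>0$.
\fin

\section{Limit theorems}

We can now prove our main result. Let $(\beta,\beta_0,r_c)$ be a critical point, and write $\Delta=\Delta(r_c)$. We consider parameters
$$
(\beta_N,\beta_{0,N})=(\beta,\beta_0)+O(N^{-1/3})
$$
and $\ep_N$ such that the corresponding potential $V_N$ satisfies
\begin{equation}\label{window}
N^{1/3}V_N''(r_c)\to-\tau,\qquad N^{1/2}\big(\ep_N-V_N'(r_c)\big)\to y ,
\end{equation}
for some $\tau,y\in\R$. With $\pi_N$ the density of $R$ under $G_N$, define
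$$
\cu_N(s)=-N^{-1/3}\log\frac{\pi_N(r_c+N^{-1/6}s)}{\pi_N(r_c)},\qquad \cu(s)=\frac B4s^4-\frac\tau2s^2-(y+X)s,
$$
where $X$ is a centered Gaussian variable with variance $\Delta>0$. Almost surely $y+X\ne0$. Then $\cu$ has a unique minimizer $s_*$, which has the sign of $y+X$, and $\cu''(s_*)=2Bs_*^2+(y+X)/s_*>0$.

\begin{theorem}\label{tmain}
Under the law $\bp$ of $(H,\si^0)$, the following statements hold.
\begin{enumerate}
\item In law, with the topology of locally uniform convergence for the first component,
$$
\big(\cu_N,\ N^{1/6}(m_N-r_c),\ N^{2/3}v_N\big)\longrightarrow\big(\cu,\ s_*,\ 1/\cu''(s_*)\big).
$$
\item The total variation distance between the law of $R$ under $G_N$ and the Gaussian law with mean $m_N$ and variance $v_N$ tends to $0$ in probability.
\item We have
$$
N^{-2/3}\dis\longrightarrow\var(s_*),\qquad N^{-1/3}\con\longrightarrow\frac{\be[Xs_*]}\Delta .
$$
\end{enumerate}
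\end{theorem}

\pf By Proposition \ref{pplant} we may work under $\bq$. This is clear for the first two statements. For the third, apply that proposition to $N^{2/3}v_N$, to the positive and negative parts of $N^{1/6}(m_N-r_c)$, and to their squares. All these variables are bounded by $KN^{2/3}=o(N)$.

\medskip\noindent{\bf Step 1:} We localize $R$. Fix a compact interval $I\subset(0,1)$ centered at $r_c$, on which $V_N''''\ge5B$ for large $N$. By (\ref{slice}), (\ref{Vphi}) and Definition \ref{dcrit}, with overwhelming probability,
\begin{equation}\label{out}
G_N(R\notin I)\le e^{-N/K}.
\end{equation}
Write $r=r_c+N^{-1/6}s$. By (\ref{dens}), for $r\in I$,
\begin{equation}\label{force}
\cu_N'(s)=T_N(s)-X_N(r),\qquad T_N(s)=\sqrt N\big(V_N'(r)-\ep_N\big)-\frac{3r}{\sqrt N(1-r^2)}.
\end{equation}
We have $V_N'''(r_c)=O(N^{-1/3})$. So Taylor's formula and (\ref{window}) show that $T_N(s)\to Bs^3-\tau s-y$ locally uniformly, together with its derivative. They also show that $\mathrm{sign}(s)\,T_N(s)\ge B|s|^3/2-K$ for $r\in I$.

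Set
$$
\Xi_N=\sup_I|X_N|,\qquad\omega_N(L)^2=\int_{|r-r_c|\le LN^{-1/6}}X_N'(r)^2\,dr .
$$
Theorem \ref{tfield} gives $\be\,\Xi_N^2\le K$ and $\be\,\omega_N(L)^2\le KLN^{-1/6}$. On the window $|s|\le L$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{hold}
|X_N(r)-X_N(r')|\le\omega_N(L)\,|r-r'|^{1/2}.
\end{equation}
By (\ref{force}), $\mathrm{sign}(s)\,\cu_N'(s)\ge1$ when $r\in I$ and $|s|\ge s_0:=K(1+\Xi_N)^{1/3}$. Therefore, for $w\ge0$,
\begin{equation}\label{tail}
G_N\big(R\in I,\ N^{1/6}|R-r_c|\ge s_0+w\big)\le2\exp(-N^{1/3}w).
\end{equation}
Together with (\ref{out}), this implies
\begin{equation}\label{six}
\be\,\big|N^{1/6}(m_N-r_c)\big|^6\le K .
\end{equation}

\noindent{\bf Step 2:} We prove the first two statements. By Theorem \ref{tfield}, $X_N(r_c)$ converges in law to $X$. Passing to subsequences and using Skorokhod's representation, we may assume that, almost surely, $X_N(r_c)\to X\ne-y$, $\Xi_N$ is bounded, $\omega_N(L)\to0$ for each integer $L$, and (\ref{out}) holds for large $N$.

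By (\ref{force}) and (\ref{hold}), $\cu_N\to\cu$ locally uniformly. Let $s_N$ minimize $\cu_N$ among the points with $r\in I$. Then $|s_N|\le s_0$, so $s_N\to s_*$ and $\cu_N'(s_N)=0$. Using (\ref{force}) and (\ref{hold}) again, we have for $|s-s_N|\le1$
$$
\cu_N'(s)=\big(\cu''(s_*)+O(|s-s_N|)+o(1)\big)(s-s_N)+o(N^{-1/12})\,|s-s_N|^{1/2}.
$$
Integrate, and put $s=s_N+N^{-1/6}w$. We obtain
$$
N^{1/3}\big(\cu_N(s)-\cu_N(s_N)\big)=\big(\cu''(s_*)+O(|s-s_N|)+o(1)\big)\frac{w^2}2+o(1)\,|w|^{3/2}.
$$
For a small $\rho>0$ and $|s-s_N|\le\rho$, the right hand side is at least $\cu''(s_*)w^2/4-1$. The set $|s-s_N|>\rho$ has mass $O(e^{-cN^{1/3}})$ for some $c>0$, by (\ref{out}), (\ref{tail}) and the uniqueness of $s_*$. By dominated convergence, the law under $G_N$ of
$$
w=N^{1/3}\big(R-r_c-N^{-1/6}s_N\big)
$$
converges, in total variation and with its moments, to the centered Gaussian law with variance $1/\cu''(s_*)$. Both statements follow.

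\medskip\noindent{\bf Step 3:} The limit of $\dis$ follows from Step 2 and (\ref{six}). For $\con$ we need another argument, because $N^{2/3}v_N$ is very large on the rare samples where two wells compete.

Let $Y=\tilde H(e)/\sqrt N$. This is a standard Gaussian variable, and the process $\tilde H(\si)-\sqrt N\,Y\xi(\si\cdot e)$ is independent of it. Hence $X_N(r_c)-\beta_N\xi'(r_c)Y$ is independent of $Y$. Taking characteristic functions, we see that $(Y,X_N(r_c))$ converges in law to a Gaussian vector $(Y,X)$ with $\be[XY]=\beta\xi'(r_c)$.

The measure $G_N$ depends on $Y$ only through the weight $\exp(\beta_N\sqrt N\,Y\xi(R))$. An integration by parts in $Y$ gives
$$
\be\big[Y(m_N-r_c)\big]=\frac{\beta_N\sqrt N}2\;\be\iint(R-R')\big(\xi(R)-\xi(R')\big)\,dG_N\,dG_N .
$$
The interval $I$ in (\ref{out}) can be taken arbitrarily short. So the right hand side equals
$$
\sqrt N\big(\beta\xi'(r_c)+o(1)\big)\,\be\,v_N+o(N^{-1}).
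$$
Multiply by $N^{1/6}$, and use Step 2 and (\ref{six}). Since $\be[Y|X]=\beta\xi'(r_c)X/\Delta$, we conclude that
$$
N^{2/3}\,\be\,v_N\longrightarrow\frac{\be[Ys_*]}{\beta\xi'(r_c)}=\frac{\be[Xs_*]}\Delta .
$$
\fin

For the pure models, no assumption remains.

\begin{corollary}\label{cmain}
Let $\xi(t)=t^p$ with $p\ge3$, and let $\beta_c$, $r_c$ and $A$ be given by Theorem \ref{tcrit}. For $t,y\in\R$ take
$$
\beta_N=\beta_{0,N}=\beta_c+tN^{-1/3},\qquad\ep_N=V'_{\beta_N}(r_c)+yN^{-1/2}.
$$
Then Theorem \ref{tmain} holds with $\tau=At$. For $t=y=0$, the variable $N^{1/6}(R-r_c)$ converges in law to $(X/B)^{1/3}$,
$$
\dis\sim\frac{2^{1/3}\,\Gamma(5/6)}{\sqrt\pi}\Big(\frac{\Delta N^2}{B^2}\Big)^{1/3},\qquad\con\sim\frac{2^{2/3}\,\Gamma(7/6)}{\sqrt\pi}\Big(\frac N{\Delta B}\Big)^{1/3},
$$
and relation (\ref{ratio}) holds.
\end{corollary}

\pf Condition (\ref{window}) follows from Theorem \ref{tcrit}. When $\tau=y=0$ we have $s_*=(X/B)^{1/3}$. It remains to use
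$$
\be|X|^\alpha=(2\Delta)^{\alpha/2}\,\Gamma\Big(\frac{\alpha+1}2\Big)\Big/\sqrt\pi
$$
for $\alpha=2/3$ and $\alpha=4/3$.
\fin

\section{Appendix}

We prove here the inequality used in Theorem \ref{tcrit}, with the notations of Section 6.

\begin{lemma}\label{lapp}
For $b=4/3$ and every $n\ge2$, there is $z>0$ at which $g>1/n$ and $h>0$.
\end{lemma}

\pf For $n=2$ take $z=18$. Then $a=0.432$ and $g=0.672$ exactly, and
$$
(1-a)\big(g-\tfrac12\big)z>1.75>1.42>2(1-ag).
$$

Let $n\ge3$. When $a=1/4$, the monotonicity of $(1-a/n)^{n-1}$ gives $g\ge3^{-1/2}e^{-1/8}>1/2$. Hence
$$
e^\Lambda>\frac1{z_n},\qquad z_n=\frac{14n}{3(n-2)} .
$$
So it is enough to find $z>z_n$ with $a=1/4$. By (\ref{az}), such a point exists as soon as
$$
\phi_n:=z_n^2(1+z_n/n)^{-(n+1)}>\frac3{16}.
$$
Direct evaluation gives $\phi_3=15876/83521>0.19$, and $\phi_n>0.21$ for $n=4,5,6$. For $n\ge7$, put $m=n-2$ and $c=14/3$. Then
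$$
\log\frac{c^2}{\phi_n}=(m+3)\log\Big(1+\frac cm\Big)-2\log\Big(1+\frac2m\Big).
$$
For $t\ge0$ we have $\frac{2t}{2+t}\le\log(1+t)\le\frac{t(6+t)}{6+4t}$, as is seen by differentiation. These bounds give
$$
\log\frac{c^2}{\phi_n}\le c+\frac{14(2m+7)}{m(9m+28)}-\frac4{m+1}\le c .
$$
The last inequality amounts to $8m^2-14m-98\ge0$, which holds for $m\ge5$. Thus $\phi_n\ge c^2e^{-c}>0.2$.
\fin

\end{document}
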